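\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\widetilde{SL}(2,\R)}

\begin{document}
\title[Periodic and closed Einstein spacetimes]{Time-periodic vacuum universes and closed Lorentzian Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many time-periodic, non-stationary and geodesically complete solutions of the vacuum Einstein equations with positive cosmological constant on $\R\times\mathbb{S}^3$. They also give closed Lorentzian Einstein four-manifolds with either sign of the Einstein constant. As a consequence, we determine the constants which occur on closed Lorentzian Einstein manifolds in each dimension.
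\end{abstract}
\maketitle

\section{Introduction}

A Lorentzian manifold $(M,g)$, of signature $(-+\dots+)$, is \emph{Einstein} if its Ricci tensor satisfies $\rho=\Lambda g$. In dimension four this is the vacuum equation of general relativity with cosmological constant $\Lambda$. We consider two global existence problems for it. The first asks whether a vacuum gravitational field can repeat itself in time without being stationary. The second asks for which $\Lambda$ there is a solution on a closed manifold.

The first problem goes back at least to Papapetrou \cite{Pap}, and for $\Lambda=0$ the known answers are negative. Asymptotically flat time-periodic solutions are stationary near infinity under suitable regularity assumptions \cite{AS, BST}. We call a metric on $\R\times\Sigma$, with $\Sigma$ closed, a \emph{time-periodic universe} if the slices $\{t\}\times\Sigma$ are spacelike, $\partial_t$ is timelike, and some non-trivial translation in $t$ is an isometry. Galloway \cite{Gal} proved that such a metric is a product $-dt^2+h$ if $\rho(X,X)\geq0$ for all timelike $X$ (see also \cite{Tip}). Hence time-periodic vacuum universes are flat if $\Lambda=0$, and do not exist if $\Lambda<0$. For $\Lambda<0$ there is perturbative evidence of periodic solutions with non-compact slices \cite{DHS}.

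This leaves the universes with $\Lambda>0$. Wald \cite{Wald} showed that initially expanding spatially homogeneous solutions approach de Sitter space, with the possible exception of those of Bianchi type IX, which are the ones on $\R\times SU(2)$. In the presence of dust, the type IX equations have the Einstein static universe as an equilibrium, and periodic orbits are found near it \cite{OOST}. In vacuum there is no equilibrium to perturb. The picture of a type IX metric as a gravitational wave which curves the universe carrying it is classical (see \cite{King}), but we know of no earlier proof that such a wave can balance $\Lambda$ periodically. We show that it can:
\begin{quote}
\emph{For every $\Lambda>0$ there are infinitely many non-stationary time-periodic vacuum universes.}
\end{quote}

As for the second problem, flat tori cover the case $\Lambda=0$. There are closed anti-de Sitter three-manifolds, while no closed Lorentzian manifold has constant positive curvature \cite{CM, Kl}. Examples with $\Lambda\neq0$ in higher dimensions come from products and from left-invariant metrics, for instance on $SU(3)$ \cite{Coq, GLP}. Dimension four is more restrictive. A closed Lorentzian four-manifold has zero Euler characteristic, so the Gauss--Bonnet formula \cite{Avez} excludes non-zero constant curvature of either sign. For $\Lambda>0$ a closed example can be extracted from a classical local solution (see Section~\ref{se:final}). For $\Lambda<0$ we know of no earlier example. We obtain infinitely many for both signs.

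Our setting is related to the classification of four-dimensional Lorentzian algebraic Ricci solitons by Garc\'ia-R\'io, Rodr\'iguez-Gigirey and V\'azquez-Lorenzo \cite{GRV}. They look for left-invariant metrics which evolve by automorphisms, express the problem through the structure operator of a three-dimensional unimodular ideal of arbitrary causal character, and divide by lattices to obtain closed examples. On $SU(2)\times\R$ and $\SL\times\R$ they find no left-invariant Einstein metric, and their equations for product metrics on the two groups differ only in the sign of the soliton constant \cite[\S8]{GRV}. Like them, we divide by lattices, but here the self-similarity is discrete: the metric on the three-dimensional factor varies along $\R$, and is required to return to itself up to an automorphism after a finite time. One system of ordinary differential equations then serves both groups, and the change of sign turns $\Lambda$ into $-\Lambda$. We solve it by shooting between the fixed sets of two reflections, a standard device for reversible systems which was used for Riemannian Einstein metrics in \cite{Bohm}. No numerical computation is involved.

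The results are stated in Section~\ref{se:summary}, and the equations are derived in Section~\ref{se:equations}. Section~\ref{se:three} produces a solution which evolves by an automorphism of order three. Section~\ref{se:infinite} is independent of it and produces an infinite sequence of periodic solutions. The main theorems are deduced in Section~\ref{se:closed}.

\section{Summary of results}\label{se:summary}

\subsection{Time-periodic universes}
Let $\{E_i\}$ be a basis of $\mathfrak{su}(2)$ with
\begin{equation}\label{eq:su2}
[E_1,E_2]=E_3,\qquad [E_2,E_3]=E_1,\qquad [E_3,E_1]=E_2,
\end{equation}
and let $\{\sigma_i\}$ be the dual left-invariant coframe on $SU(2)=\mathbb{S}^3$.

\begin{theorem}\label{th:main}
For every $\Lambda>0$ there are infinitely many pairwise non-isometric metrics
$$
g=-dt^2+h_t,\qquad h_t=B_1(t)\,\sigma_1^2+B_2(t)\,\sigma_2^2+B_3(t)\,\sigma_3^2,
$$
on $\R\times SU(2)$ with $\rho=\Lambda g$, where the $B_i$ are positive analytic functions with a common period. They are globally hyperbolic and geodesically complete, and no open subset carries a timelike Killing vector field. They include:
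\begin{itemize}
\item[(i)] A metric with $h_{t+t_0}=\Psi^*h_t$ for some $t_0>0$, where $\Psi$ is an automorphism of $SU(2)$ which permutes the $E_i$ cyclically.
\item[(ii)] A sequence of metrics along which $\max_t\operatorname{vol}(h_t)/\min_t\operatorname{vol}(h_t)$ tends to infinity.
\end{itemize}
\end{theorem}

\begin{remark}\rm
Together with \cite{Gal}, this shows that a non-flat four-dimensional time-periodic vacuum universe with cosmological constant $\Lambda$ exists if and only if $\Lambda>0$. The hypothesis $\rho(X,X)\geq0$ in \cite{Gal} therefore cannot be replaced by the vacuum equation.
\end{remark}

\subsection{Closed Einstein manifolds}

\begin{theorem}\label{th:closed}
Let $\Gamma$ be a cocompact discrete subgroup of $G$, where $G=SU(2)$ if $\Lambda>0$ and $G=\SL$ if $\Lambda<0$. Then $\mathbb{S}^1\times(\Gamma\backslash G)$ carries infinitely many pairwise non-isometric analytic Lorentz metrics with $\rho=\Lambda g$. None of them is locally homogeneous.
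\end{theorem}

For example, one obtains $\mathbb{S}^1\times\mathbb{S}^3$ for $\Lambda>0$, and the product of a circle with the unit tangent bundle of any closed orientable hyperbolic surface for $\Lambda<0$.

\begin{corollary}\label{co:table}
A closed Lorentzian manifold of dimension $n\geq2$ with $\rho=\Lambda g$ exists if and only if $n=2$ and $\Lambda=0$, or $n=3$ and $\Lambda\leq0$, or $n\geq4$.
\end{corollary}

\section{Einstein metrics on the non-solvable groups}\label{se:equations}

\subsection{The equations}
Let $x=(x_1,x_2,x_3)$ be a function of a real variable $\tau$, and denote $d/d\tau$ by a prime. For $\{i,j,k\}=\{1,2,3\}$ set
$$
B_i=e^{x_i},\qquad P=B_1B_2B_3,\qquad F_i=B_i^2-(B_j-B_k)^2,\qquad S=F_1+F_2+F_3 .
$$
We study the Bianchi IX system, with a parameter $\lambda\geq0$,
\begin{gather}
x_i''=\lambda P-F_i,\qquad i=1,2,3,\label{eq:ode}\\
x_1'x_2'+x_2'x_3'+x_3'x_1'=2\lambda P-S.\label{eq:constraint}
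\end{gather}
Since $\partial S/\partial x_i=F_j+F_k$, the difference of the two sides of \eqref{eq:constraint} is constant along solutions of \eqref{eq:ode}. It is therefore enough to impose \eqref{eq:constraint} at one time. All solutions are analytic.

Let $\{X_i\}$ be a basis of $\mathfrak{sl}(2,\R)$ with $[X_1,X_2]=-X_3$, $[X_2,X_3]=X_1$ and $[X_3,X_1]=X_2$, and let $\{\theta_i\}$ be the dual coframe. Define Lorentz metrics
\begin{align*}
g^+&=-P\,d\tau^2+B_1\sigma_1^2+B_2\sigma_2^2+B_3\sigma_3^2&&\text{on }\R\times SU(2),\\
g^-&=\phantom{-}P\,d\tau^2+B_1\theta_1^2+B_2\theta_2^2-B_3\theta_3^2&&\text{on }\R\times\SL .
\end{align*}
The slices $\{\tau\}\times G$ are Riemannian in the first case and Lorentzian in the second. In both cases their structure operator, in the sense of \cite{GRV, Milnor}, is diagonalizable with eigenvalues $B_i/\sqrt P$.

\begin{lemma}\label{le:einstein}
If $x$ solves \eqref{eq:ode}--\eqref{eq:constraint}, then the Ricci tensor of $g^\pm$ is $\pm\frac{\lambda}{2}g^\pm$.
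\end{lemma}

\begin{proof}
Put $dt=\sqrt P\,d\tau$ and $a_i=\sqrt{B_i}$, and denote $d/dt$ by a dot. Then $e_0=\partial_t$, $e_i=E_i/a_i$ is an orthonormal frame for $g^+$. The automorphisms which change the sign of two of the $E_i$ are isometries, so $\rho$ is diagonal in this frame. The slices have principal Ricci curvatures $F_i/(2P)$ (see \cite{Milnor}) and principal curvatures $H_i=\dot a_i/a_i=x_i'/(2\sqrt P)$. The Gauss and Riccati equations give
\begin{gather*}
\rho(e_i,e_i)=\frac{F_i}{2P}+\dot H_i+H_i(H_1+H_2+H_3)=\frac{F_i+x_i''}{2P},\\
\rho(e_0,e_0)+\sum_{i=1}^3\rho(e_i,e_i)=\frac{S}{2P}+2\sum_{i<j}H_iH_j=\frac{1}{2P}\Big(S+\sum_{i<j}x_i'x_j'\Big).
\end{gather*}
Hence $\rho(e_i,e_i)=\lambda/2$ and $\rho(e_0,e_0)=-\lambda/2$.

The complex vector fields $\sqrt{-1}\,X_1$, $\sqrt{-1}\,X_2$, $X_3$ satisfy \eqref{eq:su2}. In the frame which they form with $\partial_\tau$, the metric $-g^-$ has the same coefficients as $g^+$ has in $\{\partial_\tau,E_i\}$. By the Koszul formula the two curvature tensors also have the same coefficients. So the Ricci tensor of $-g^-$, which equals that of $g^-$, is $-\frac\lambda2g^-$.
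\end{proof}

\subsection{Symmetric initial data}
We call $\tau_0$ a \emph{$(jk)$-symmetric time} of a solution if
$$
x_j=x_k,\qquad x_j'+x_k'=0,\qquad x_i'=0\qquad\text{at }\tau_0 .
$$
The system is invariant under time reversal and under permutations of the indices. By uniqueness, $x(2\tau_0-\tau)$ is then $x(\tau)$ with the entries $j$ and $k$ exchanged. A solution with two symmetric times extends to all of $\R$ by repeated reflection.

We only consider solutions for which $0$ is a $(12)$-symmetric time, with
\begin{equation}\label{eq:data}
(B_1,B_2,B_3)(0)=(1,1,\kappa),\qquad x'(0)=(s,-s,0),\qquad s^2=\kappa(4-\kappa-2\lambda),
\end{equation}
where $\kappa\geq1$ and $s\geq0$. The last relation is \eqref{eq:constraint}. If $s=0$, then $x_1\equiv x_2$.

\subsection{The volume of the slices}
Set $y=\log P$ and $Q=\sum_i(x_i'-\frac13y')^2$. Then \eqref{eq:constraint} and the sum of the equations \eqref{eq:ode} read
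\begin{equation}\label{eq:y}
\tfrac13y'^2=\tfrac12Q+2\lambda P-S,\qquad y''=3\lambda P-S .
\end{equation}
Hence $z=y'/\sqrt P$ satisfies the Raychaudhuri equation
\begin{equation}\label{eq:z}
z'=\sqrt P\,\big(\lambda-\tfrac16z^2\big)-\frac{Q}{2\sqrt P}.
\end{equation}
Schur's inequality $\sum p_i^3+3p_1p_2p_3\geq\sum_{i<j}p_ip_j(p_i+p_j)$, with $p_i=B_i^{2/3}$, together with $p_i+p_j\geq2\sqrt{p_ip_j}$, gives
\begin{equation}\label{eq:schur}
S=2\sum_{i<j}B_iB_j-\sum_iB_i^2\leq3P^{2/3}.
\end{equation}
Part (ii) of the next lemma is the observation used in \cite{Wald} for type IX.

\begin{lemma}\label{le:volume}
A solution with data \eqref{eq:data} has the following properties.
\begin{itemize}
\item[(i)] If $P$ is bounded on a finite interval $[0,\tau_+)$, then the solution extends beyond $\tau_+$.
\item[(ii)] If $y'=0$ at some time, then $\lambda^3P\leq\frac{27}{8}$ at that time.
\end{itemize}
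\end{lemma}

\begin{proof}
Since $z(0)=0$, Equation~\eqref{eq:z} gives $z\leq\sqrt{6\lambda}$ for $\tau\geq0$. So $y'$ is bounded above in (i). It is bounded below because $y''\geq-3P^{2/3}$. Now \eqref{eq:y} and \eqref{eq:schur} bound $Q$, and hence $x'$ and $x$, which proves (i). If $y'=0$, then $2\lambda P\leq S\leq3P^{2/3}$, which is (ii).
\end{proof}

We shall use the Poincar\'e--Miranda theorem \cite{Mir} in the following form. Let $f_1,f_2$ be continuous functions on a closed convex quadrilateral. Suppose that $f_1\leq0$ on one side and $f_1\geq0$ on the opposite side, and that the same holds for $f_2$ and the other two sides. Then $f_1$ and $f_2$ have a common zero.

\section{A solution which evolves by an automorphism of order three}\label{se:three}

\begin{theorem}\label{th:three}
For some $\lambda>0$ and $T>0$ the system \eqref{eq:ode}--\eqref{eq:constraint} has a solution on $\R$ with
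$$
(x_1,x_2,x_3)(\tau+2T)=(x_3,x_1,x_2)(\tau).
$$
\end{theorem}

\begin{proof}
We look for data \eqref{eq:data} whose solution has a $(13)$-symmetric time $T>0$. The data are parametrized by the triangle
$$
\Delta=\{(\kappa,\lambda):\ \kappa\geq1,\ \lambda\geq0,\ \kappa+2\lambda\leq4\},
$$
on which $s$ is a continuous function. Set $u=x_1-x_2$ and $v=x_3-x_1$. Then
\begin{equation}\label{eq:uv}
\begin{aligned}
u''&=-2(B_1-B_2)(B_1+B_2-B_3),\quad & u(0)&=0, & u'(0)&=2s,\\
v''&=-2(B_3-B_1)(B_3+B_1-B_2), & v(0)&=\log\kappa,\quad & v'(0)&=-s .
\end{aligned}
\end{equation}

\subsection*{Step 1: $v$ is concave while it is positive}
Let $\kappa>1$. We claim that $u\geq0$ as long as $v>0$. This is clear if $s=0$. If $s>0$, consider the maximal interval starting at $0$ on whose interior $u,v>0$, so that $B_3>B_1>B_2$. There $u''=-k_uu$ and $v''=-k_vv$, where
$$
k_u=2(B_1+B_2-B_3)\frac{B_1-B_2}{x_1-x_2},\qquad
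k_v=2(B_3+B_1-B_2)\frac{B_3-B_1}{x_3-x_1}.
$$
The first quotient lies in $(B_2,B_1)$ and the second one in $(B_1,B_3)$. Also $B_3+B_1-B_2\geq|B_1+B_2-B_3|$. Hence $k_v\geq k_u$, and
$$
(u'v-uv')'=(k_v-k_u)uv\geq0 .
$$
Since $u'v-uv'=2s\log\kappa>0$ at $\tau=0$, the quotient $u/v$ increases, and $u$ cannot return to zero while $v>0$. This proves the claim. By \eqref{eq:uv}, we have $v''<0$ as long as $v>0$.

\subsection*{Step 2: The stopping time}
Let $T$ be the first time $\tau\geq0$ at which $v=0$ or $\lambda^3P=8$. Note that $\lambda^3P(0)<8$ by Lemma~\ref{le:volume}(ii), and that $T=0$ exactly when $\kappa=1$.

Let $\kappa>1$. Before time $T$ the function $P$ is bounded: by definition if $\lambda>0$, and because $z\leq0$ if $\lambda=0$. If there were no such time, the solution would exist for all $\tau\geq0$ by Lemma~\ref{le:volume}(i), with $v$ positive, strictly concave and decreasing. This is impossible, so $T$ is finite. Moreover $v'<0$ on $(0,T]$, and $y'(T)\neq0$ if $\lambda^3P(T)=8$. Both stopping conditions are thus met transversally, and $T$ is continuous where $\kappa>1$. Since $v'\leq-s$ on $[0,T]$, we have $sT\leq\log\kappa$. So $T$ is also continuous at the points with $\kappa=1$ and $s>0$.

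It follows that
$$
Y=y'(T),\qquad W=(x_1+x_3-2x_2)'(T)=(v+2u)'(T)
$$
are continuous on the quadrilateral $\Delta_\eta=\Delta\cap\{\lambda\leq\frac32-\eta\}$, for every small $\eta>0$.

\subsection*{Step 3: The four sides}
\begin{itemize}
\item[(a)] On the side $\kappa=1$ we have $T=0$, so $W=3s>0$.
\item[(b)] On the opposite side $\kappa+2\lambda=4$ we have $s=0$ and $u\equiv0$, so $W=v'(T)<0$.
\item[(c)] On the side $\lambda=0$, Equation~\eqref{eq:z} gives $Y\leq0$. If $\kappa>1$, then $Q>0$ on $(0,T]$ because $v'<0$, and so $Y<0$.
\item[(d)] On the opposite side $\lambda=\frac32-\eta$ we have $Y\geq0$ if $\eta$ is small.
\end{itemize}
To prove (d), note that this side shrinks to the vertex $(\kappa,\lambda)=(1,\frac32)$ as $\eta\to0$. The solution at the vertex is de Sitter space: $x_1=x_2=x_3$ and $y''=\frac92P-3P^{2/3}$, with $P(0)=1$ and $y'(0)=0$. It has $y''\geq\frac32$, so by Lemma~\ref{le:volume}(i) there is a time $\tau_0$ in its domain with $\lambda^3P(\tau_0)>8$. For nearby data, $y''>0$ on $[0,\tau_0]$ and $T<\tau_0$. Hence $Y\geq0$.

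\subsection*{Step 4: Conclusion}
By the Poincar\'e--Miranda theorem, $Y=W=0$ at some point of $\Delta_\eta$. There $\kappa>1$ by (a), and then $\lambda>0$ by (c). Since $y'(T)=0$, Lemma~\ref{le:volume}(ii) shows that the stopping condition met at $T$ is $x_1=x_3$. The equations $Y=W=0$ say that $x_2'=0=x_1'+x_3'$ at $T$. So $T$ is a $(13)$-symmetric time, the solution extends to $\R$, and
$$
(x_1,x_2,x_3)(\tau+2T)=(x_3,x_2,x_1)(-\tau)=(x_3,x_1,x_2)(\tau).\qedhere
$$
\end{proof}

\section{An infinite sequence of periodic solutions}\label{se:infinite}

\begin{theorem}\label{th:infinite}
There is a sequence of periodic solutions of \eqref{eq:ode}--\eqref{eq:constraint}, each with some $\lambda>0$, along which $\max P/\min P$ tends to infinity.
\end{theorem}

These solutions follow an axially symmetric one along which $B_3\to0$, until a small oscillation of $B_1-B_2$ turns them back. Throughout this section the data \eqref{eq:data} are parametrized by $(\lambda,s)$ near $(\frac12,0)$, with
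$$
\kappa=2-\lambda+\sqrt{(2-\lambda)^2-s^2}.
$$
We set
\begin{gather*}
m=\tfrac12(x_1+x_2),\quad w=x_3,\quad u=x_1-x_2,\quad b=e^m,\quad c=e^w,\\
\zeta=m'/c,\qquad E=\tfrac14u'^2+4b^2\sinh^2\tfrac u2 .
\end{gather*}
Then $P=b^2c$, and the system becomes
\begin{align}
m''&=\lambda b^2c+c^2-2bc\cosh\tfrac u2,\label{eq:m}\\
w''&=\lambda b^2c-c^2+4b^2\sinh^2\tfrac u2,\label{eq:w}\\
u''&=-4b\,(2b\cosh\tfrac u2-c)\sinh\tfrac u2,\label{eq:u}\\
m'^2+2m'w'&=E+2\lambda b^2c-4bc\cosh\tfrac u2+c^2.\label{eq:c2}
\end{align}
Combining \eqref{eq:m} and \eqref{eq:c2} we get
\begin{equation}\label{eq:zeta}
2m''=m'^2+2m'w'+c^2-E,\qquad \zeta'=\frac c2(1+\zeta^2)-\frac{E}{2c}.
\end{equation}
Note that $E>0$ at all times if $s>0$, by uniqueness in \eqref{eq:u}.

\subsection{The axially symmetric solutions}\label{se:taub}
If $s=0$, then $u\equiv0$ and we recover the Taub solutions with cosmological constant (see \cite{SKMHH}). By \eqref{eq:zeta}, $\zeta$ is increasing and $dm/d\zeta=2\zeta/(1+\zeta^2)$. Hence $b=1+\zeta^2$ and $\zeta'=\frac12bc$. Equation~\eqref{eq:c2} becomes
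$$
\zeta\frac{d(bc)}{d\zeta}-bc=2\lambda b^2-4b,
$$
and $w'(0)=0$ selects the solution which is even in $\zeta$. Thus
\begin{equation}\label{eq:taub}
c=\frac{(b-4)^2}{3b}+\frac{2\lambda-1}{3}\Big(b+4-\frac8b\Big),\qquad m'=c\,\zeta,\qquad w'=b\,\zeta\,\frac{dc}{db}.
\end{equation}
For $\lambda$ near $\frac12$, $c$ is a strictly convex function of $b\geq1$, decreasing at $b=1$, and its value at $b=4$ is $4\lambda-2$. There are three cases.
\begin{itemize}
\item[(A)] If $\lambda<\frac12$, then $m'>0>w'$ for all $\tau>0$, and $b$ increases to a simple zero $b_\infty<4$ of $c$. So $c\to0$, and $w'$ tends to a negative limit $-\gamma$.
\item[(B)] If $\lambda=\frac12$, then $m'>0>w'$ for all $\tau>0$, with $b\to4$ and $c\to0$.
\item[(C)] If $\lambda>\frac12$, then $c$ has a positive non-degenerate minimum, which is reached at a finite time. Before that time $m'>0>w'$, and at that time $w'=0$, $w''>0$ and $m'>0$.
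\end{itemize}

Solution (B) has $m''(0)>0>w''(0)$. Let $\tau_1$ be the time at which it has $b=3$, so that $\zeta=\sqrt2$ and $c=\frac19$. By continuous dependence there are $\lambda_-<\frac12<\lambda_+$ and $s_0>0$ such that every solution with $\lambda\in[\lambda_-,\lambda_+]$ and $s\in[0,s_0]$ satisfies
\begin{equation}\label{eq:start}
m'>0>w'\ \text{ on }(0,\tau_1],\qquad\quad \zeta>1,\quad c<b,\quad c<\lambda b^2\ \text{ at }\tau_1 .
\end{equation}
We fix $\lambda_\pm$ so that (A)--(C) also apply on $[\lambda_-,\lambda_+]$. The number $s_0$ may be decreased later.

\subsection{The exit time}
For $s>0$, let $(0,\tau_*)$ be the maximal interval on which the solution exists and $m'>0>w'$. On it $b$ increases from $1$ and $c$ decreases. Moreover $(\log(1+\zeta^2))'\leq c\zeta=m'$ by \eqref{eq:zeta}, so that
\begin{equation}\label{eq:zb}
1+\zeta^2\leq b\qquad\text{on }[0,\tau_*).
\end{equation}

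\begin{lemma}\label{le:exit}
The time $\tau_*$ is finite and the solution extends beyond it. Moreover, $\tau_*$ is a continuous function on $[\lambda_-,\lambda_+]\times(0,s_0]$.
\end{lemma}

\begin{proof}
We work on $[\tau_1,\tau_*)$, where the inequalities $c<b$ and $c<\lambda b^2$ persist. Consider
$$
\mathcal{H}=E-4bc\,(\cosh\tfrac u2-1).
$$
Since $\sinh^2\frac u2\geq2(\cosh\frac u2-1)$, we have $(1-\frac{c}{2b})E\leq\mathcal H\leq E$, and in particular $\frac12E<\mathcal H$. By \eqref{eq:u},
$$
\mathcal H'=m'\big(8b^2\sinh^2\tfrac u2-4bc(\cosh\tfrac u2-1)\big)-4w'bc\,(\cosh\tfrac u2-1)\geq0 .
$$
So $\mathcal H$ is positive and non-decreasing.

Next, $(w-m)''=4b^2\sinh^2\frac u2+2c(b\cosh\frac u2-c)>0$. Hence $m'\leq w'+\text{const}$ is bounded above, and $P=b^2c$ is bounded on finite intervals. By Lemma~\ref{le:volume}(i), the solution extends beyond $\tau_*$ if $\tau_*<\infty$.

As $c/b^2$ decreases, \eqref{eq:w} gives $w''\geq\delta\,b^2c$ for some $\delta>0$. Suppose that $\tau_*=\infty$. Since $w'<0$, the function $b^2c$ is integrable on $[\tau_1,\infty)$, and so is $bc$. By \eqref{eq:zeta} and \eqref{eq:zb},
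$$
\zeta'\leq\frac{bc}{2}-\frac{\mathcal H(\tau_1)}{2c(\tau_1)} .
$$
Then $\zeta\to-\infty$, which contradicts $m'>0$. So $\tau_*$ is finite.

For continuity it suffices to show that whichever of $m'$, $w'$ vanishes at $\tau_*$ has a simple zero there. We have seen that $w''(\tau_*)>0$. Suppose that $m'(\tau_*)=0$. Since $\zeta(\tau_1)>1$ and $\zeta(\tau_*)=0$, there is an intermediate time at which $\zeta=1$ and $\zeta'\leq0$. At that time $E\geq2c^2$ by \eqref{eq:zeta}, and therefore $\mathcal H>c^2$. As $\mathcal H$ does not decrease and $c$ decreases, $E\geq\mathcal H>c^2$ at $\tau_*$. Now \eqref{eq:zeta} gives $2m''(\tau_*)=c^2-E<0$.
\end{proof}

Define the continuous function
$$
f(\lambda,s)=m'(\tau_*)+w'(\tau_*).
$$
We have $m'(\tau_*)\geq0\geq w'(\tau_*)$, and at least one of these numbers is zero. So $f=0$ if and only if both are zero.

\begin{lemma}\label{le:sides}
If $s_0$ is small enough, then $f(\lambda_-,s)<0<f(\lambda_+,s)$ for all $s\in(0,s_0]$. Along any sequence of zeros of $f$ with $s\to0$, one has $\tau_*\to\infty$ and $c(\tau_*)\to0$.
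\end{lemma}

\begin{proof}
By (C) and continuous dependence, $f>0$ at the points with $s>0$ near $(\lambda,0)$, for every $\lambda\in(\frac12,\lambda_+]$. This gives the sign at $\lambda_+$. It also shows that any limit point $(\lambda,0)$ of zeros of $f$ has $\lambda\leq\frac12$. The corresponding solution, of type (A) or (B), has $m'>0>w'$ for all $\tau>0$, and $c\to0$. The last assertion follows from continuous dependence on compact intervals, since $c$ decreases up to $\tau_*$.

Now let $\lambda=\lambda_-$, and let $b_\infty$ and $\gamma$ be as in (A). Choose $\varepsilon>0$ so small that
\begin{equation}\label{eq:eps}
b_\infty e^{4\varepsilon/\gamma}<4,\qquad 4\varepsilon+(8+4\varepsilon)\frac{2\varepsilon}{\gamma}<\frac\gamma4 .
\end{equation}
By (A), there is a time $\tau_2>\tau_1$ such that, for all small $s$, we have $\tau_*>\tau_2$ and
$$
b(\tau_2)<b_\infty,\qquad c(\tau_2)<\varepsilon,\qquad w'(\tau_2)<-\tfrac34\gamma .
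$$
Let $I\subset[\tau_2,\tau_*]$ be the largest interval containing $\tau_2$ on which $b\leq4$ and $w'\leq-\frac12\gamma$. Then $\int_Ic\leq2\varepsilon/\gamma$, and $0\leq m'\leq2c$ on $I$ by \eqref{eq:zb}. Hence $b\leq b_\infty e^{4\varepsilon/\gamma}<4$ on $I$. Equations~\eqref{eq:w} and \eqref{eq:zeta} give
$$
w''+2m''\leq\lambda b^2c+m'^2\leq(8+4\varepsilon)c\qquad\text{on }I .
$$
Integrating, and using $2m'(\tau_2)\leq4\varepsilon$ and \eqref{eq:eps}, we get $w'<-\frac12\gamma$ on $I$. Both inequalities defining $I$ are therefore strict, so $I=[\tau_2,\tau_*]$. Thus $w'(\tau_*)<0$, and $f<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:infinite}}
For $s>0$ write $(u,u')=r(\sin\vartheta,\cos\vartheta)$, with $r>0$ and $\vartheta(0)=0$. The function $\Theta(\lambda,s)=\vartheta(\tau_*)$ is continuous. By \eqref{eq:u} we have $u''=-ku$, and hence $\vartheta'=\cos^2\vartheta+k\sin^2\vartheta$, where
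$$
k=4b\,(2b\cosh\tfrac u2-c)\,\frac{\sinh(u/2)}{u}.
$$
Since $\vartheta'=1$ whenever $\vartheta=0$, we have $\vartheta(\tau_1)\geq0$. On $[\tau_1,\tau_*]$ we have $k\geq2b(2b-c)\geq2$, and so $\vartheta'\geq1$. Therefore
\begin{equation}\label{eq:phase}
\Theta\geq\tau_*-\tau_1 .
\end{equation}

Let $N$ be any integer such that $N\pi>\Theta$ on $[\lambda_-,\lambda_+]\times\{s_0\}$. By \eqref{eq:phase} and Lemma~\ref{le:sides}, there is $s_1\in(0,s_0)$ such that $\Theta>N\pi$ at every zero of $f$ with $s=s_1$. By compactness, if $K$ is large enough, the function
$$
\tilde f=\Theta-N\pi+K(s_0-s)|f|
$$
is positive on the side $s=s_1$ of the rectangle $[\lambda_-,\lambda_+]\times[s_1,s_0]$. It is negative on the side $s=s_0$, and $f$ has opposite signs on the other two sides. The Poincar\'e--Miranda theorem gives a point with $f=0$ and $\Theta=N\pi$.

For these data $m'=w'=u=0$ at $\tau_*$, that is, $\tau_*$ is a $(12)$-symmetric time. Composing the reflections at $0$ and at $\tau_*$ shows that the solution has period $2\tau_*$.

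Finally let $N\to\infty$. Since $\Theta$ is bounded on compact subsets of $\{s>0\}$, the corresponding values of $s$ tend to $0$. Hence $c(\tau_*)\to0$ by Lemma~\ref{le:sides}. Equation~\eqref{eq:c2} at $\tau_*$ gives $b(\tau_*)<2/\lambda_-$. So $P(\tau_*)\to0$, while $P(0)=\kappa\geq1$.\qed

\section{Periodic universes and their closed quotients}\label{se:closed}

We first check that the periodic solutions are not stationary metrics written in moving coordinates.

\begin{lemma}\label{le:invariant}
Let $x$ be a periodic solution with $\lambda>0$. Then some coefficient of the characteristic polynomial of the curvature operator of $g^\pm$ on bivectors is a non-constant analytic function of $\tau$.
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{le:einstein}, the curvature operators of $g^+$ and $g^-$ have opposite eigenvalues, so we only consider $g^+$. The sign changes used in that proof show that its curvature operator preserves each plane $\operatorname{span}\{e_0\wedge e_i,\,e_j\wedge e_k\}$. Orthogonal non-degenerate two-planes of an Einstein four-manifold have the same sectional curvature. The trace on this plane is thus twice the sectional curvature $K_i=\ddot a_i/a_i$ of $e_0\wedge e_i$.

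Suppose that the characteristic polynomial does not depend on $\tau$. Then each $K_i$ takes finitely many values, and is constant by continuity. Integrating $\ddot a_i=K_ia_i$ over a period gives $K_i=0$. This contradicts $K_1+K_2+K_3=-\rho(e_0,e_0)=\lambda/2$.
\end{proof}

The slices are the connected components of the level sets of this scalar invariant. This has three consequences, which also hold on the quotients considered below. Local Killing vector fields are tangent to the slices, the metric is not locally homogeneous, and an isometry between two of these metrics maps slices to slices. If the slices are compact, their volume is a constant multiple of $\sqrt P$. In that case $\max P/\min P$ is an isometry invariant, and it does not change when the metric is rescaled.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the metrics $g^+$ given by Theorems~\ref{th:three} and~\ref{th:infinite}, rescale them so that $\rho=\Lambda g$, and pass to proper time $t$. Since $P$ is positive and periodic, $t$ ranges over $\R$ and the $B_i$ are periodic in $t$. In the case of Theorem~\ref{th:three}, $P$ has period $2T$, so the translation $\tau\mapsto\tau+2T$ is a translation in $t$. This gives (i). Theorem~\ref{th:infinite} gives (ii), and hence infinitely many isometry classes. Local Killing vector fields are tangent to the spacelike slices, so they are nowhere timelike. The metrics $h_t$ are uniformly equivalent, so $g$ is globally hyperbolic.

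Let $\alpha$ be a geodesic and set $p_i=g(\alpha',E_i)$. The right-invariant vector fields on $SU(2)$ are Killing, so their inner products with $\alpha'$ are constant. These constants differ from $(p_1,p_2,p_3)$ by the adjoint action of $SU(2)$, which is orthogonal. Hence $\sum p_i^2$ is constant. It follows that $\sigma_i(\alpha')=p_i/B_i$ and
$$
dt(\alpha')^2=\sum_i\frac{p_i^2}{B_i}-g(\alpha',\alpha')
$$
are bounded. So $\alpha$ is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:closed}]
For each solution in Theorem~\ref{th:infinite}, the metrics $g^\pm$ are invariant under left translations by $\Gamma$ and under translation by a period in $\tau$. They descend to $\mathbb{S}^1\times(\Gamma\backslash G)$, and by Lemma~\ref{le:einstein} they satisfy $\rho=\Lambda g$ after rescaling. They are not locally homogeneous, and the invariant $\max P/\min P$ takes infinitely many values.
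\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:table}]
Flat tori give $\Lambda=0$ in every dimension. If $n=2$, the Gauss--Bonnet formula \cite{Avez} forces $\Lambda=0$. If $n=3$, an Einstein metric has constant curvature. Closed Lorentzian manifolds of constant curvature are geodesically complete \cite{Kl}, and complete ones of positive curvature and dimension at least three are not closed \cite{CM}. So $\Lambda\leq0$. Negative values are realized by multiples of the Killing form on $\Gamma\backslash\SL$. The case $n=4$ is Theorem~\ref{th:closed}.

For $n\geq5$ and $\Lambda<0$, take the product of the three-dimensional example with a closed hyperbolic manifold of dimension $n-3$ (see \cite{Borel}), suitably scaled. For $n\geq6$ and $\Lambda>0$, take the product of a four-dimensional example with a round sphere.

It remains to consider $n=5$ and $\Lambda>0$, where a Kaluza--Klein metric suffices. Let the base be the product of a flat Lorentzian two-torus and a two-sphere of curvature $3\Lambda$, with area forms $\omega_T$ and $\omega_S$. Choose the area of the torus so that $\Omega=\sqrt{2\Lambda}\,\omega_T+2\sqrt\Lambda\,\omega_S$ has the same integral $\ell$ over both factors. Then $\Omega$ is the curvature of a connection form $\xi$ on a principal $\R/\ell\mathbb Z$-bundle. Add $\xi^2$ to the metric of the base. As $\Omega$ is parallel, the mixed components of the Ricci tensor vanish. Its value on the unit vertical vector is $\frac14\Omega_{ab}\Omega^{ab}$, and its horizontal part is the Ricci tensor of the base minus $\frac12\Omega_{ac}\Omega_b{}^c$ (see \cite[Chapter 9]{Besse}). The eigenvalues along the fibre, the torus and the sphere are therefore
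$$
\tfrac12(4\Lambda-2\Lambda),\qquad 0+\Lambda,\qquad 3\Lambda-2\Lambda,
$$
and all of them equal $\Lambda$.
\end{proof}

\section{Final Remarks}\label{se:final}

\subsection{Another closed example with $\Lambda>0$}
The existence of one closed four-dimensional example with $\Lambda>0$ does not require periodic solutions. The planar Taub--NUT--de Sitter metric (see \cite{SKMHH}) has the real form
$$
(1+r^2)(-dt^2+dq^2)+\frac{dr^2}{V}+V(d\psi+2q\,dt)^2,\qquad V=\Lambda\,\frac{1-2r^2-\frac13r^4}{1+r^2}.
$$
The even function $V$ is positive between two simple zeros. As for Page's metric \cite{Page}, one period of $\psi$ closes the metric smoothly at both zeros, and a suitable lattice in $(t,q)$ gives a sphere bundle over a Lorentzian torus. This metric is locally stationary, and the construction needs $\Lambda>0$. It gives neither Theorem~\ref{th:main} nor the negative case of Theorem~\ref{th:closed}.

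\subsection{Higher dimensions and open questions}
Products of the metrics in Theorem~\ref{th:main} with round spheres are time-periodic Einstein universes with $\Lambda>0$ in every dimension $n\geq6$. We do not know whether there is one in dimension five. We also leave open whether the metrics $g^-$ are geodesically complete. The conserved quantity used for $g^+$ is indefinite on $\mathfrak{sl}(2,\R)$, so that argument does not apply.

The universes in Theorem~\ref{th:main} neither recollapse nor approach de Sitter space. We make no claim about their stability, and they do not contradict the cosmic no-hair conjecture, which concerns generic solutions.

\end{document}
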